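\documentclass[prb,onecolumn,aps]{revtex4}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\E}{\mathbb E}
\newcommand{\done}{\hfill$\square$\medskip}

\begin{document}

\title{\bf Memory in the aging dynamics of $\pm J$ Edwards-Anderson spin glasses:\\
rigorous bounds in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove two bounds on the two-time autocorrelation function of the undiluted
$\pm J$ Edwards-Anderson spin glass with heat-bath dynamics, for every $d\ge2$ and
every initial state. At very low temperatures, take any $\mu<1$ and a waiting time
$t_w=e^{a/T}$ with $a$ large. The correlation averaged over windows of length
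$t_w^\mu$ is then at least $\exp(-Aa^{d/(d-1)})$, uniformly as $T\to0$. Hence no
interrupted aging law can describe a decay to zero, whatever its exponent and
Arrhenius prefactor. At every temperature below the critical point of the pure
ferromagnet, the correlation averaged over long waiting times still decreases at
lag $t$ at a rate at least $\exp[-A(\ln t)^{d/(d-1)}]$. The same bound holds in
every Gibbs state. This establishes the Randeria-Sethna-Palmer tail without weak or
missing bonds. Both results come from a frustrated surface that screens a
ferromagnetic cube from arbitrary surroundings.
\end{abstract}

\maketitle

\section{INTRODUCTION}

Most of what is believed about the dynamics of short range spin glasses rests on
simulations and scaling arguments. Equilibrium results have recently been proved in
the limit of large dimension~\cite{almp}, but they do not address the relaxation
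after a quench in a fixed dimension.

Discrete couplings raise particular questions at low temperature, where the discrete
energy spectrum separates the time scales~\cite{rz}. Stariolo, Montemurro and
Tamarit~\cite{smt} simulated the $\pm J$ model in $d=4$ and $d=6$. At their lowest
temperatures the correlation reaches a plateau, leaves it at an Arrhenius time, and
then scales with $t/t_w^\mu$, with $\mu$ as small as $0.1$. They interpreted this
interrupted aging, or sub-aging, as a decay to zero by activation over the lowest
barriers. They expected true aging to require far longer waiting times. At higher
temperatures they found logarithmic scaling.

Few rigorous statements constrain these scenarios. Elementary inequalities exclude
$\mu>1$ as an asymptotic law~\cite{kurchan}, but they allow $\mu<1$. At $T=0$,
Gandolfi, Newman and Stein~\cite{gns} proved that some spins of the planar $\pm J$
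model freeze. They left $d\ge3$ open, and pointed out the lack of a local arrangement
of couplings that insulates a region from its surroundings.

The same obstacle appears at positive temperature. Randeria, Sethna and
Palmer~\cite{rsp} argued that rare unfrustrated clusters produce a tail
$\exp[-A(\ln t)^{d/(d-1)}]$, slower than the stretched exponentials used to fit
simulations~\cite{ogielski}. The proofs that we know of isolate such clusters by
dilution~\cite{drs,cmm,accmm}. In the $\pm J$ model the bonds around a cluster are as
strong as those inside it, and its corners can be reversed at no cost.

In this paper we isolate clusters by frustration. We surround a ferromagnetic cube by
bonds of alternating sign, and these by a ferromagnetic shell. To leading order in
the area, the cube then has a free boundary whatever the spins outside the shell may
be. Prescribed mixed boundary conditions, and certain frustration patterns with a
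fixed boundary, are known to slow down a planar box~\cite{ay,gr}. Here the estimate
must hold for \emph{all} outside configurations, since these are produced by the
quench and may adapt to the couplings. We transfer it to the aging system by bounding
the entropy production, a method that goes back to Holley~\cite{holley}, was
developed in Ref.~\onlinecite{gpv}, and was applied to aging in
Ref.~\onlinecite{cdk}.

We obtain two results. At very low temperatures and large $T\ln t_w$, memory cannot
be lost completely on any scale $t_w^\mu$ with $\mu<1$. At every temperature below
the critical temperature $T_F$ of the pure ferromagnet, the relaxation at long
waiting times has at least the tail predicted in Ref.~\onlinecite{rsp}. Since
$T_F>2.26$ for $d\ge2$, the second result covers all the temperatures of
Ref.~\onlinecite{smt}.

Section II defines the model, states the results and introduces the method. Sections
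III and IV contain the proofs for the two temperature ranges. Section V discusses
what the bounds do and do not imply.

\section{MODEL AND METHOD}

\subsection{Observables and results}

Consider $N=n^d$ Ising spins on a periodic hypercubic lattice, $d\ge2$, with
\begin{equation}
\cH(S)=-\sum_{\langle x,y\rangle}J_{xy}S_xS_y .
\end{equation}
The $J_{xy}$ are independent and equal to $\pm1$ with probability $1/2$. Let
$\beta=1/T$, let $\pi\propto e^{-\beta\cH}$ be the Gibbs measure, and let $S^x$ be
$S$ with spin $x$ reversed. In the continuous time heat-bath dynamics, spin $x$ flips
at rate
\[
c_x(S)=\frac{\pi(S^x)}{\pi(S)+\pi(S^x)} .
\]
We write $\nabla_x\phi(S)=\phi(S^x)-\phi(S)$, $\cL=\sum_xc_x\nabla_x$ and
$P_t=e^{t\cL}$. The mean of $\phi$ under a law $\nu$ is $\nu(\phi)$.

The initial law is arbitrary and may depend on the couplings. A quench from infinite
temperature is a special case. The autocorrelation function is
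\[
C(t,t')=\Bigl[\frac1N\sum_x\E\,S_x(t)S_x(t')\Bigr]_{av},
\]
where $\E$ averages over thermal histories and $[\cdots]_{av}$ over couplings. We
study two time averages of it:
\begin{align}
\overline C(t;t_w)&=\frac1{t_w}\int_{t_w}^{2t_w}C(s+t,s)\,ds,\\
\widehat C(t;t_w)&=\frac1{t_w}\int_{t_w}^{2t_w}ds\;
\frac1{t^2}\int_0^t\!\!\int_0^t C(s+u,s+v)\,du\,dv .
\end{align}

\begin{theorem}\label{th1}
Let $0<\mu<1$. There are $a_0,\kappa,A>0$, depending only on $d$ and $\mu$, with the
following property. If $a=T\ln t_w$ satisfies $a_0\le a\le\kappa T^{-(d-1)}$, and
$n\ge Aa^{1/(d-1)}$, then
\begin{equation}\label{eq:th1}
\widehat C(t;t_w)\ge\exp\bigl(-Aa^{d/(d-1)}\bigr)
\qquad\text{for all }0<t\le t_w^\mu .
\end{equation}
\end{theorem}

\begin{corollary}\label{cor}
There are no $\mu'\in[0,1)$, $E\ge0$ and function $\mathcal C$ vanishing at infinity
such that, for all small $T$, large $n$ and $s,u\ge1$,
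\begin{equation}\label{eq:sub}
C(s+u,s)\le\mathcal C\Bigl(\frac{u}{e^{E/T}s^{\mu'}}\Bigr)+o(1),
\end{equation}
with an error tending to zero uniformly as $T\to0$.
\end{corollary}

\noindent\emph{Proof.} Fix $\mu\in(\mu',1)$ and $a\ge a_0$ with $(\mu-\mu')a>E$. Let
$q$ be the right side of (\ref{eq:th1}) and take $t=t_w^\mu$. Pairs with
$|u-v|\le qt/4$ contribute at most $q/2$ to $\widehat C$. So $C(s+u,s)\ge q/2$ for
some $s\in[t_w,3t_w]$ and some $u\ge qt_w^\mu/4$. As $T\to0$ the argument of
$\mathcal C$ diverges while $q$ stays fixed.\done

\begin{theorem}\label{th2}
Let $0<T<T_F$. There is $A=A(d,T)$ such that, with
$\mathcal E(t)=\exp[A(\ln t)^{d/(d-1)}]$,
\begin{equation}\label{eq:th2}
-\partial_t\overline C(t;t_w)\ge1/\mathcal E(t)
\qquad\text{whenever }t\ge2,\quad t_w\ge\mathcal E(t),\quad n\ge A\ln t .
\end{equation}
On $\mathbb Z^d$, for almost every $J$, the stationary dynamics in every Gibbs state
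satisfies
\[
\liminf_{n\to\infty}\frac1{(2n+1)^d}\sum_{x\in[-n,n]^d}
\bigl(-\partial_t\E\,S_x(t)S_x(0)\bigr)\ge1/\mathcal E(t)
\qquad\text{for all }t\ge2 .
\]
\end{theorem}

Because Theorem~\ref{th2} bounds a derivative, it is informative whether or not the
correlation tends to a nonzero plateau.

The letter $K$ denotes constants that may change from line to line. They depend only
on $d$ in Sections II and III, and on $d$ and $T$ in Section IV.

\subsection{Screened cubes}

Let $\Lambda=\{1,\dots,L\}^d$ be the \emph{core} of the box
$B=\{-L+1,\dots,2L\}^d$. A bond $\langle x,y\rangle$ with $x\in\Lambda$ and
$y\notin\Lambda$ is a \emph{wall bond}. We call $B$ \emph{screened} if
\begin{equation}\label{eq:pattern}
J_{xy}=(-1)^{x_1+\dots+x_d}\ \text{ on wall bonds},\qquad
J_{xy}=+1\ \text{ on all other bonds touching }B .
\end{equation}
On each side of a face of $\Lambda$ we number the parallel layers of sites
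$1,2,\dots$, so that the wall bonds join the two layers numbered $1$. The
magnetization of the core is $M=L^{-d}\sum_{x\in\Lambda}S_x$.

For $n\ge3L+2$, place translates of $B$ on a grid of spacing $3L+2$, and let $\cK$ be
the set of those that carry the translated pattern (\ref{eq:pattern}). The pattern
fixes at most $2d(3L)^d$ couplings, so
\begin{equation}\label{eq:density}
[\,|\cK|\,]_{av}\ge Ne^{-KL^d}.
\end{equation}

\subsection{Entropy production}

Fix the couplings. For a law $\nu$ with density $f=\nu/\pi$, define
\[
D_y(\nu)=\sum_{\{S,S^y\}}\pi(S)c_y(S)\Bigl(\sqrt{f(S)}-\sqrt{f(S^y)}\Bigr)^2
=\sum_{\{S,S^y\}}\bigl(\sqrt{\alpha}-\sqrt{\alpha'}\bigr)^2 .
\]
The sum is over unordered pairs, with $\alpha=\nu(S)c_y(S)$ and
$\alpha'=\nu(S^y)c_y(S^y)$. Put $D_B=\sum_{y\in B}D_y$.

The entropy of the evolving law relative to $\pi$ lies between $0$ and
$N(\ln2+2d\beta)$. It decreases at the rate
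$\sum_y\sum_{\{S,S^y\}}(\alpha-\alpha')\ln(\alpha/\alpha')\ge4\sum_yD_y$.
Let $\nu_v$ be the law at time $s+v$, averaged over $s\in[t_w,2t_w]$. Since $D_y$ is
convex in $\nu$,
\begin{equation}\label{eq:budget}
\sum_yD_y(\nu_v)\le N\Delta\quad\text{for all }v\ge0,
\qquad\Delta=\frac{\ln2+2d\beta}{4t_w}.
\end{equation}

Let $\cM$ be a set of configurations defined by the spins of one core. A trajectory
that visits $\cM$ by time $t$ either is in $\cM$ at time $t$ or has left it, and it
leaves at rate at most $L^d$. Starting from $\nu_0$ we therefore have
\begin{equation}\label{eq:hit}
\mathrm{Prob}(\text{visit to }\cM\text{ by time }t)
\le\nu_t(\cM)+L^d\int_0^t\nu_v(\cM)\,dv .
\end{equation}

\section{VERY LOW TEMPERATURES}

\subsection{A core orders more easily than it reverses}

In this section $\cM=\{|M|\le1/2\}$. A core must cross $\cM$ in order to reverse. We
show that from any point of $\cM$ it can lose an energy of order $L^{d-1}$ by
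crossing a much smaller barrier. The separation between these two energies is what
allows $\mu$ to be arbitrarily close to $1$.

\begin{lemma}\label{heal}
Let $\delta>0$ and $L\ge L_0(d,\delta)$, and let $B$ be screened. Every configuration
in $\cM$ is the start of a path of single flips in $B$ along which $\cH$ exceeds its
initial value by at most $\delta L^{d-1}$, and at whose end $\cH$ has decreased by at
least $L^{d-1}/2$.
\end{lemma}

\noindent\emph{Proof.} Let $U$ be the number of unsatisfied bonds, so that
$\cH=2U+\text{const}$. Take a $(d-1)$-dimensional square of side $w$ in a face. Let
$U_{\rm wall}$ count its unsatisfied wall bonds, and let $v_1$ count the unsatisfied
bonds within the two layers numbered $1$ over the square. Then
\begin{equation}\label{eq:wall}
\bigl|U_{\rm wall}-\tfrac12w^{d-1}\bigr|\le\tfrac12\bigl(v_1+w^{d-2}\bigr).
\end{equation}
To see this, let $z_1,\dots,z_w$ be the values of $J_{xy}S_xS_y$ along a row of wall
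bonds. We have $z_{i+1}=-z_i$ unless one of the two bonds joining these wall bonds is
unsatisfied. Now use $2\sum_iz_i=z_1+z_w+\sum_{i<w}(z_i+z_{i+1})$ and sum over
parallel rows.

\emph{Step 1: local relaxation.} Fix a large even $\ell$. As long as $U$ can be
lowered by changing spins in a cube of side $\ell$ in $B$, make such a change, one
spin at a time. During a change $U$ rises by at most $2d\ell^d$. If the total
decrease reaches $L^{d-1}/4$, the lemma is proved.

Otherwise we stop after fewer than $L^{d-1}/4$ changes, at a configuration $S$ that
is optimal in every such cube. It has $|M|\le1/2+\ell^d/(2L)\le3/4$.

\emph{Step 2: $S$ has few defects.} Comparison with all spins up shows that at most
$2d\ell^{d-1}$ unsatisfied bonds touch any cube of side $\ell$ in $\Lambda$.

Next take a cube of side $\ell$ bisected by a face, with its inner half in $\Lambda$.
Let $v_r$ count the unsatisfied bonds within its two layers numbered $r$. The same
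comparison gives $\sum_rv_r\le(2d+1)\ell^{d-1}$. Since
$\sum_{r\le\sqrt\ell}1/r\ge\frac12\ln\ell$, some $r\le\sqrt\ell$ has
$rv_r\le K\ell^{d-1}/\ln\ell$.

On each side, overwrite layers $1,\dots,r-1$ with copies of layer $r$. By
(\ref{eq:wall}), the number of unsatisfied bonds inside the slab formed by these $2r$
layers is
\[
\text{at least }\tfrac12(\ell^{d-1}+v_1-\ell^{d-2})\text{ before},\qquad
\text{at most }rv_r+\tfrac12(\ell^{d-1}+v_r+\ell^{d-2})\text{ after}.
\]
At most $Kr\ell^{d-2}$ other bonds are affected. Optimality of $S$ thus forces
$v_1\le K\ell^{d-1}/\ln\ell$.

Tile the core and its faces with such cubes, and put $\eta=K/\ln\ell$. For large $L$,
the configuration $S$ has $U_\Lambda\le\eta L^d$ unsatisfied bonds inside $\Lambda$.
It has at most $\eta L^{d-1}$ within the layers numbered $1$, summed over all faces
and both sides.

\emph{Step 3: comparison with a free cube.} From now on only core spins are flipped.
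Give each bond inside $\Lambda$ a weight equal to one plus the number of faces
containing it. Let $\widetilde U$ be the total weight of the unsatisfied ones. Apply
(\ref{eq:wall}) to each whole face and use Step 2. For every $S'$ that agrees with
$S$ outside $\Lambda$ this gives
\begin{equation}\label{eq:compare}
U(S')-U(S)\le\widetilde U(S')-\widetilde U(S)+K\eta L^{d-1}.
\end{equation}
Moreover
\begin{equation}\label{eq:iso}
\tfrac7{16}L^{d-1}\le\widetilde U(S)\le d\eta L^d .
\end{equation}
For the lower bound, join each ordered pair of core sites by adjusting the
coordinates one after another. A bond lies on at most $L^{d+1}/2$ of these paths, and
$(1-M^2)L^{2d}/2$ pairs have opposite spins. Hence $U_\Lambda\ge(1-M^2)L^{d-1}$.

\emph{Step 4: ordering the core.} Cut $\Lambda$ into $L$ slices normal to the first
axis. Let $u_j$ be the weight of the unsatisfied bonds within slice $j$, omitting the
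extra weight due to the two end faces. Choose $j$ minimizing $u_j$, so that
$u_j\le\widetilde U/L$. Copy slice $j$ onto slices $j+1,\dots,L$ and then onto
$j-1,\dots,1$, treating the sites of each slice in lexicographic order.

Each flip satisfies the axial bond behind it and breaks at most the axial bond ahead,
which has the same weight. The weight $u_i$ of a completed slice has not increased.
That of the partly copied slice has increased by at most $u_j+KL^{d-2}$, because
$O(L^{d-2})$ bonds join its two parts. The extra weight of each end face increases by
at most the same amount. So $\widetilde U$ never rises by more than $3u_j+KL^{d-2}$.

Repeat along the other axes. Each round preserves constancy along the earlier axes, so
the final core is uniform and has $\widetilde U=0$. By (\ref{eq:compare}) and
(\ref{eq:iso}), $U$ stays below $U(S)+K\eta L^{d-1}$ and ends below
$U(S)-(\frac7{16}-K\eta)L^{d-1}$. Taking $\ell$ large, and then $L$ large, completes
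the proof.\done

\subsection{Memory on sub-aging time scales}

We now prove Theorem~\ref{th1}. For $S\in\cM$ let $S=S^{(0)},\dots,S^{(k)}$ be the
path of Lemma~\ref{heal} with its loops erased, so that $k\le2^{|B|}$. By the
Cauchy-Schwarz inequality,
\[
\nu(S)\le2\pi(S)f(S^{(k)})
+2k\,\pi(S)\sum_{i<k}\Bigl(\sqrt{f(S^{(i)})}-\sqrt{f(S^{(i+1)})}\Bigr)^2 .
\]
Here $\pi(S)\le e^{-\beta L^{d-1}/2}\pi(S^{(k)})$. Every step of the path has weight
at least $\frac12e^{-\beta\delta L^{d-1}}\pi(S)$ in $D_B$. A given step or endpoint
is used by at most $2^{|B|}$ paths. Summing over $S$ gives, for every law $\nu$,
\begin{equation}\label{eq:mixed}
\nu(\cM)\le e^{KL^d}\Bigl(e^{-\beta L^{d-1}/2}
+e^{\beta\delta L^{d-1}}D_B(\nu)\Bigr).
\end{equation}

Take $\delta=(1-\mu)/10$, and let $L$ be the least integer with $L^{d-1}\ge4a$.
Choose $a_0\ge4/(1-\mu)$ so large that Lemma~\ref{heal} applies and $L^{d-1}\le5a$.
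If $\kappa\le a_0$, the hypotheses give $1\le\beta\le t_w^{(1-\mu)/4}$.

Start the dynamics from $\nu_0$, and let $p_B$ be the probability that the core of
$B$ visits $\cM$ by time $t\le t_w^\mu$. The boxes are disjoint, so
(\ref{eq:budget}), (\ref{eq:hit}) and (\ref{eq:mixed}) yield
\begin{equation}\label{eq:pB}
\sum_{B\in\cK}p_B\le Ne^{KL^d}t_w^\mu\bigl(t_w^{-2}+\beta t_w^{5\delta-1}\bigr)
\le Ne^{KL^d}t_w^{-(1-\mu)/4}.
\end{equation}

Write $\bar S_x=t^{-1}\int_0^tS_x(u)\,du$. Then
$\widehat C=[N^{-1}\sum_x\E\,\bar S_x^2]_{av}$ is a sum of nonnegative terms. A core
that avoids $\cM$ keeps $|M|>1/2$ with a fixed sign, so
$\sum_{x\in\Lambda}\bar S_x^2\ge L^d/4$. With (\ref{eq:density}) and (\ref{eq:pB}) we
obtain
\[
\widehat C(t;t_w)\ge\tfrac14\Bigl(e^{-KL^d}-e^{KL^d}t_w^{-(1-\mu)/4}\Bigr).
\]
The condition $a\le\kappa\beta^{d-1}$ implies $L^d\le5(5\kappa)^{1/(d-1)}\ln t_w$.
For small $\kappa$ the second term is therefore at most half of the first. Since
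$L^d\le(5a)^{d/(d-1)}$, this proves Theorem~\ref{th1}.\done

\section{ALL TEMPERATURES BELOW $T_F$}

Energies must now be replaced by free energies. Fix $T<T_F$, and let $m>0$ be the
spontaneous magnetization of the pure ferromagnet.

\subsection{An estimate for the pure ferromagnet}

We use the Fortuin-Kasteleyn (FK) representation with $q=2$ and $p=1-e^{-2\beta}$,
and its standard monotonicity in the boundary condition~\cite{grimmett}. The only
deep input is the following known fact.

\medskip\noindent
(F) \emph{For every $\delta>0$ there is $c>0$ such that, for all large $h$, the free
FK measure on a cube of side $h$ has an open cluster of at least $(m-\delta)h^d$
sites with probability at least $1-e^{-ch^{d-1}}$.}
\medskip

For $d\ge3$ this is Pisztora's theorem~\cite{pisztora}, combined with Bodineau's
results~\cite{bodineau} that the slab threshold is $T_F$ and that the free and wired
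measures coincide below it. For $d=2$ see Ref.~\onlinecite{cm}.

Fix an integer $R\ge2$ and $0<\delta<m$. A \emph{brick} of scale $h$ is a box of
dimensions $(Rh)^{d-1}\times2h$, divided into $2R^{d-1}$ cubic cells of side $h$. It
is \emph{good} if the mean spin is at least $m-\delta$ in all its cells, or at most
$-(m-\delta)$ in all of them. Otherwise it is \emph{bad}. The next lemma is a routine
coarse graining consequence of (F).

\begin{lemma}\label{bricks}
There are $c>0$ and $h_0$, depending on $d,T,R,\delta$, with the following property.
Consider the ferromagnet with free boundary conditions on any finite set, and $b$
disjoint bricks in it whose scales $h_i$ are multiples of $h_0$. Then
\[
\E\exp\Bigl(c\sum_{i\ {\rm bad}}h_i^{d-1}\Bigr)\le4^b .
\]
\end{lemma}

\noindent\emph{Proof.} Put $\delta'=2^{-d-2}\delta$ and divide the cells into blocks
of side $\ell$. Call a site \emph{large} if it is connected to the boundary of its
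block. Choose $\ell$ so that the mean fraction of large sites in a wired block is at
most $m+\delta'/2$. Take $h_0$ to be a large multiple of $\ell$. For each brick
consider three events:
\begin{itemize}
\item[(i)] every cell has at most $(m+\delta')h^d$ large sites;
\item[(ii)] every cube made of $2^d$ cells contains a cluster of at least
$(m-\delta')(2h)^d$ sites;
\item[(iii)] in every cell, the sum of the spins at sites that are not large has
modulus at most $\delta'h^d$.
\end{itemize}

Suppose all three hold. A cluster in (ii) consists of large sites. By (i) it has at
least $[m-(2^{d+1}-1)\delta']h^d$ sites in each of its cells, which is more than half
of the large sites there. The clusters of overlapping cubes thus meet, and they all
carry one sign $\chi$. At most $2^{d+1}\delta'h^d$ other large sites remain in a
cell. So $\chi$ times the mean spin is at least $m-\delta$ in every cell, and the
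brick is good.

Condition on the FK bonds outside the brick. Event (i) fails with probability at most
$e^{-c'h^d}$, by domination by independent wired blocks and Hoeffding's inequality.
Event (ii) fails with probability at most $e^{-c'h^{d-1}}$, by (F) and comparison
with the free measure.

Now condition on all FK bonds. The sites that are not large form clusters interior to
blocks, and these have independent signs. The events (iii) are therefore independent,
and each fails with probability at most $e^{-c'h^d}$.

Take $c$ small. Average first over the signs, and then over the bonds of one brick at
a time. Each operation contributes a factor of at most $2$ per brick.\done

\subsection{The wall acts as a free boundary}

For a screened box, let $\pi^\tau$ be the Gibbs measure in $B$ with outside
configuration $\tau$. Let $\pi^{\rm free}$ be the ferromagnet on $\Lambda$ with free
boundary conditions.

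\begin{lemma}\label{screen}
For every $\varepsilon>0$ there is $W$ such that, for all large $L$, all $\tau$, and
all configurations $\sigma$ on $\Lambda'=\{W+1,\dots,L-W\}^d$,
\[
e^{-\varepsilon L^{d-1}}\le
\frac{\pi^\tau(S_{\Lambda'}=\sigma)}{\pi^{\rm free}(S_{\Lambda'}=\sigma)}
\le e^{\varepsilon L^{d-1}} .
\]
\end{lemma}

\noindent\emph{Proof.} Let $Z(\sigma,\tau)$ be the partition function of
$V=B\setminus\Lambda'$ with boundary spins $\sigma$ and $\tau$. Let
$Z^0(\sigma,\tau)$ be the same with the wall bonds deleted. The ratio in the lemma is
$Z/Z^0$ divided by its average over $\sigma$ under $\pi^{\rm free}$. It is therefore
enough to show that $\ln(Z/Z^0)$ lies within $\varepsilon L^{d-1}/2$ of a number
independent of $\sigma$ and $\tau$.

The parameters are chosen in the following order. First take a large even $R$ and a
small $\delta$, and then $c$ and $h_0$ from Lemma~\ref{bricks}. Replace $h_0$ by a
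multiple so that, for $h\ge h_0$, a box $(Rh)^{d-1}\times h$ with plus boundary
conditions has mean magnetization at most $m+\delta$. Set
\[
k=\lceil R^{d-1}/(c\delta)\rceil,\qquad h_j=4^jh_0\quad(1\le j\le k),
\qquad W=3h_k+1 .
\]
Finally take $L$ large. The constants $K$ do not depend on these choices. Steps 1 to
3 apply both with and without the wall bonds, for any $\sigma$ and $\tau$.

\emph{Step 1: most bricks are good.} For each $j$, cover each face by a grid of
square tiles of side $Rh_j$ and area $A_j=(Rh_j)^{d-1}$. Leave gaps of one site
between tiles, and keep the lateral coordinates in $\{W+1,\dots,L-W\}$. At most
$KL^{d-1}/R$ wall bonds remain uncovered.

Over each tile, on each side of the wall, the layers $h_j+1,\dots,3h_j$ form a brick.
The bricks of all scales are disjoint and lie in $V$. There are at most
$4dL^{d-1}/A_j$ of scale $h_j$, hence at most $4dL^{d-1}$ in total.

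The Gibbs measure in $V$ differs from the free ferromagnet on $V$ through at most
$KL^{d-1}$ bonds. Its density with respect to the latter is thus at most
$e^{KL^{d-1}}$. Jensen's inequality and Lemma~\ref{bricks} give
$c\,\E\sum_{\rm bad}h^{d-1}\le KL^{d-1}$. By the choice of $k$,
\begin{equation}\label{eq:fewbad}
\frac1k\sum_{j=1}^kA_j\,\E\,\#\{\text{bad bricks of scale }h_j\}\le K\delta L^{d-1}.
\end{equation}

\emph{Step 2: coupling to pure phases.} Fix $j$. Let $Q_i$ be the half of the $i$-th
brick nearer to the wall. Let $g_i$ be the sign of the total spin in the other half,
with $g_i=+1$ in case of a tie.

Condition on all spins outside $\bigcup_iQ_i$. This determines $g=(g_i)$, and the
$Q_i$ become independent ferromagnets. By monotonicity we can construct samples
$S^{+,i}$ of the plus boundary measure on $Q_i$ with $g_iS\le S^{+,i}$ on $Q_i$.
These samples are independent of one another and of $g$.

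Call a site of $Q_i$ a \emph{mismatch} if $S\ne g_iS^{+,i}$ there. The number of
mismatches is $\frac12\sum_{x\in Q_i}(S_x^{+,i}-g_iS_x)$, and its mean is at most
$|Q_i|\,[\delta+\mathrm{Prob}(i\text{ is bad})]$.

For $h_j<r\le2h_j$, call layer $r$ of $Q_i$ a \emph{plate}. Let $\Gamma$ be the union
of these plates, so that $|\Gamma|\le4dL^{d-1}$. Let $X_{j,r}$ be the mean number of
mismatches in $\Gamma$. Write $\mathrm{Av}$ for the uniform average over $r$ followed
by the uniform average over $j$. Then (\ref{eq:fewbad}) gives
\begin{equation}\label{eq:mismatch}
\mathrm{Av}\,X_{j,r}\le K\delta L^{d-1}.
\end{equation}

\emph{Step 3: a variational formula.} Let $\Phi(s)$ be the logarithm of the partition
function restricted to $S_\Gamma=s$. A single flip changes $\Phi$ by at most
$4d\beta$. With $\mathrm{Ent}$ the Shannon entropy,
\[
\ln Z=\max_\lambda\,[\mathrm{Ent}(\lambda)+\lambda(\Phi)],
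\]
and the maximum is attained by the true law $\lambda_*$ of $S_\Gamma$.

Let $\rho$ be the law of a plus boundary sample on its plate. Let $\rho_g$ be the law
of independent such plates multiplied by the signs $g_i$. Its entropy does not depend
on $g$. Define
\[
Y_{j,r}=\max_g\,[\mathrm{Ent}(\rho_g)+\rho_g(\Phi)]\le\ln Z .
\]

The coupling gives $\lambda_*(\Phi)\le\max_g\rho_g(\Phi)+4d\beta X_{j,r}$. Also,
$S_\Gamma$ is determined by the plus samples on $\Gamma$, the signs $g$, and the set
of mismatches. A binary variable of mean $p$ has entropy at most $2\sqrt p$, so
\[
\mathrm{Ent}(\lambda_*)\le\mathrm{Ent}(\rho_g)+\frac{|\Gamma|}{A_j}\ln2
+2\sqrt{|\Gamma|X_{j,r}} .
\]
By (\ref{eq:mismatch}) and concavity of the square root,
\begin{equation}\label{eq:Y}
0\le\ln Z-\mathrm{Av}\,Y_{j,r}\le K\bigl(\sqrt\delta+R^{-1}\bigr)L^{d-1}.
\end{equation}
The same holds for $Z^0$ and the corresponding $Y^0_{j,r}$.

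\emph{Step 4: the wall is insensitive to the signs.} Over each tile, consider the
column of sites strictly between the inner and outer plates. Delete the bonds that
leave these columns laterally, and the uncovered wall bonds. Since $r\le2h_j$ and the
tiles have side $Rh_j$, this changes $\Phi$ by at most $KL^{d-1}/R$. After the
deletion $\Phi$ takes the form
\[
\Phi_{\rm rest}(s;\sigma,\tau)+\sum_{\rm tiles}\varphi(s^{\rm in},s^{\rm out}).
\]
Here $\varphi$ is the logarithm of the partition function of a column given its two
plates. The term $\Phi_{\rm rest}$ is the same with and without wall bonds.

Let $\theta$ reflect a tile in one lateral coordinate. The side of the tile is even,
so $\theta$ changes the sign of every wall bond. Reversing the spins on the inner
side compensates for this. Together with global spin reversal we get
\[
\varphi(s,s')=\varphi(-\theta s,\theta s')=\varphi(-s,-s').
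\]
These identities also hold without wall bonds. Since $\rho$ is invariant under
$\theta$, the mean $\rho_g(\varphi)$ does not depend on $g$ in either system.

The two maximizations over $g$ therefore involve the same function
$\rho_g(\Phi_{\rm rest})$. Hence $Y_{j,r}-Y^0_{j,r}$ lies within $KL^{d-1}/R$ of a
number independent of $\sigma$ and $\tau$. With (\ref{eq:Y}), the lemma follows once
$K(\sqrt\delta+R^{-1})\le\varepsilon/2$.\done

For the rest of this section put $\cM=\{|M|\le m/2\}$ and $\cP_\pm=\{\pm M>m/2\}$.
Apply Lemma~\ref{bricks} with $R=2$ and $\delta=m/8$ to the largest admissible brick
in $\Lambda$. For some $\gamma>0$ and all large $L$ it gives
\[
\pi^{\rm free}(|M|\le3m/4)\le e^{-4\gamma L^{d-1}} .
\]
The mean spins of $\Lambda$ and $\Lambda'$ differ by $O(W/L)$, and $\pi^{\rm free}$
is symmetric under spin reversal. Lemma~\ref{screen} with $\varepsilon=\gamma/2$ thus
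yields, for all large $L$ and every $\tau$,
\begin{equation}\label{eq:bottleneck}
\pi^\tau(\cM)\le e^{-3\gamma L^{d-1}},\qquad
\pi^\tau(\cP_\pm)\ge e^{-\gamma L^{d-1}} .
\end{equation}

\subsection{The long time tail}

We now prove Theorem~\ref{th2}. Choose $L$ large enough for (\ref{eq:bottleneck}),
with $t\le e^{\gamma L^{d-1}}$ and $L\le K(\ln t)^{1/(d-1)}$. Fix the couplings and
write $\nu=\nu_0$. Then $\overline C=[G(t)]_{av}$, where
$G(t)=N^{-1}\sum_x\nu(S_xP_tS_x)$.

\emph{Step 1: approximate reversibility.} In the notation of Section II\,C, for any
functions $\phi$ and $\psi$,
\[
\nu(\phi\cL\psi-\psi\cL\phi)
=\sum_y\sum_{\{S,S^y\}}(\alpha-\alpha')(\phi\nabla_y\psi-\psi\nabla_y\phi)(S).
\]
The Cauchy-Schwarz inequality gives
$\sum_{\{S,S^y\}}|\alpha-\alpha'|\le\sqrt{2D_y(\nu)}$. Hence, in the supremum norm,
\begin{equation}\label{eq:asym}
|\nu(\phi\cL\psi-\psi\cL\phi)|\le\sum_y\sqrt{2D_y(\nu)}\,
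\bigl(\|\phi\|\,\|\nabla_y\psi\|+\|\psi\|\,\|\nabla_y\phi\|\bigr).
\end{equation}

Run two copies of the dynamics with the same updates. A discrepancy at one site
spreads to distance $r$ by time $u$ with probability at most $(2du)^r/r!$. Thus, for
$u\le t$,
\[
\sum_x\bigl(\|\nabla_yP_uS_x\|+\|\nabla_yP_u\cL S_x\|\bigr)\le Kt^d .
\]

Put $f_x=P_{t/2}S_x$. Apply (\ref{eq:asym}) with $\phi=P_uS_x$ and
$\psi=P_{t-u}\cL S_x$, and integrate over $0\le u\le t/2$. This compares
$\nu(S_xP_t\cL S_x)$ with $\nu(f_x\cL f_x)$. Next use
\[
2f_x\cL f_x=\cL f_x^2-\sum_yc_y(\nabla_yf_x)^2,
\]
and bound $\nu(\cL f_x^2)$ by (\ref{eq:asym}) with $\phi=1$. By (\ref{eq:budget}) we
have $\sum_y\sqrt{D_y}\le N\sqrt\Delta$. Therefore
\begin{equation}\label{eq:derivative}
-G'(t)\ge\frac1{2N}\sum_{x,y}\nu\bigl(c_y(\nabla_yf_x)^2\bigr)-Kt^{d+1}\sqrt\Delta
\ge\frac1{2N}\sum_{B\in\cK}\nu(\Psi_B)-Kt^{d+1}\sqrt\Delta .
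\end{equation}
Here $\Psi_B=\sum_{y\in B}c_y(\nabla_yF)^2$, and $F=P_{t/2}M$ is the average of the
$f_x$ over the core of $B$.

\emph{Step 2: local equilibrium.} For a law $\lambda$, let $\lambda^B$ be obtained
from $\lambda$ by resampling the spins of $B$ from $\pi^\tau$. We claim that
\begin{equation}\label{eq:local}
r_B(\lambda):=\sum_S|\lambda(S)-\lambda^B(S)|\le e^{KL^d}\sqrt{D_B(\lambda)} .
\end{equation}
Let $f=\lambda/\pi$. Draw $\tau$ from $\pi$, and then $S$ and $S'$ independently from
$\pi^\tau$. Then
\[
r_B\le\E|f(S)-f(S')|\le2\Bigl[\E\bigl(\sqrt{f(S)}-\sqrt{f(S')}\bigr)^2\Bigr]^{1/2}.
\]
Join $S$ to $S'$ by at most $|B|$ flips in $B$. Each flip has weight at least
$e^{-KL^d}\pi(\tau)$ in $D_B$, where $\pi(\tau)$ is the probability of the outside
configuration. The Cauchy-Schwarz inequality along this path proves
(\ref{eq:local}).

Define $R_B=r_B(\nu_0)+r_B(\nu_{t/2})+\int_0^{t/2}r_B(\nu_v)\,dv$. By
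(\ref{eq:budget}) and (\ref{eq:local}),
\begin{equation}\label{eq:RB}
\sum_{B\in\cK}R_B\le Ne^{KL^d}\sqrt\Delta .
\end{equation}

\emph{Step 3: the contribution of one core.} Let $b(S)$ be the probability of
visiting $\cM$ by time $t/2$, starting from $S$. Call $\tau$ \emph{quiet} if
$\pi^\tau(b)\le(m/8)e^{-\gamma L^{d-1}}$.

For quiet $\tau$, (\ref{eq:bottleneck}) provides configurations $S^\pm\in\cP_\pm$
that equal $\tau$ outside $B$ and have $b(S^\pm)\le m/8$. They satisfy
$\pm F(S^\pm)\ge m/4$. On a shortest path from $S^+$ to $S^-$, some flip changes $F$
by at least $m/(2|B|)$. So $\pi^\tau(\Psi_B)\ge e^{-KL^d}$.

By Markov's inequality, (\ref{eq:hit}) and (\ref{eq:bottleneck}), the probability
under $\nu$ that $\tau$ is not quiet is at most
\[
\frac8me^{\gamma L^{d-1}}\nu^B(b)\le
\frac8m(1+tL^d)e^{-2\gamma L^{d-1}}+e^{KL^d}R_B .
\]
The first term is below $1/2$ for large $L$. Since $0\le\Psi_B\le4|B|$, we conclude
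that $\nu(\Psi_B)\ge e^{-KL^d}-e^{KL^d}R_B$.

Insert this in (\ref{eq:derivative}), average over the couplings, and use
(\ref{eq:density}) and (\ref{eq:RB}). The result is
\[
-\partial_t\overline C(t;t_w)\ge e^{-KL^d}-e^{KL^d}t_w^{-1/2}.
\]
As $L^d\le K(\ln t)^{d/(d-1)}$, this gives (\ref{eq:th2}) for large $A$.

A Gibbs state $\nu$ on $\mathbb Z^d$ is exactly reversible and satisfies
$\nu^B=\nu$. Thus
$-\partial_t\E\,S_x(t)S_x(0)=\frac12\sum_y\nu(c_y(\nabla_yf_x)^2)\ge0$ at every site,
and Step 3 applies with $R_B=0$. By the law of large numbers, almost surely the
screened boxes have density at least $e^{-KL^d}$ for every $L$. Summing over their
cores proves the second statement.\done

\section{DISCUSSION AND CONCLUSION}

We have shown that frustration alone isolates slow clusters in the $\pm J$ model, in
every dimension $d\ge2$, and that these clusters retain memory in a system that is
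still aging. The distribution of the couplings enters only through
(\ref{eq:density}). Both theorems therefore hold for any concentration of negative
bonds strictly between $0$ and $1$, with constants depending on it.

Theorem~\ref{th1} limits the interrupted aging scenario of Ref.~\onlinecite{smt}.
Activation over a fixed set of low barriers cannot take the correlation to zero at
long waiting times, even if the time scale is stretched by a factor $t_w^\mu$ with
$\mu<1$. By time $t_w$, screened cores of size $(T\ln t_w)^{1/(d-1)}$ have had time to
order, and most of them keep their sign throughout a typical window of length
$t_w^\mu$.

Theorem~\ref{th2} constrains the stationary part of the correlation. Let $C_{st}(t)$
be any limit of $\overline C(t;t_w)$ as $n\to\infty$ and then $t_w\to\infty$.
Integrating (\ref{eq:th2}) gives
\[
C_{st}(t)-C_{st}(\infty)\ge\exp\bigl[-A'(\ln t)^{d/(d-1)}\bigr],\qquad t\ge2 .
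\]
Exponential and stretched exponential laws are thus excluded as asymptotic forms
throughout $0<T<T_F$, whether or not there is spin glass order. The algebraic form
fitted in Ref.~\onlinecite{smt} is compatible with the bound. The exponent $d/(d-1)$
is the one that appears in the upper bounds known under a spatial mixing
hypothesis~\cite{cmm}.

The results have limits. They concern time averages, and they come from rare regions,
so the bounds are numerically very small. We have not estimated $a_0$, and we make no
claim about the fits of Ref.~\onlinecite{smt} within the simulated window.
Theorem~\ref{th1} covers $\ln t_w\le\kappa T^{-d}$, and it allows a sub-aging step
between two positive plateaus. The regime $t\gtrsim t_w$, where logarithmic scaling
and dynamical ultrametricity were reported, is not reached by our argument. Nor does
the argument decide whether some spins freeze at exactly $T=0$ for $d\ge3$.

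\end{document}
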